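# Sharp Asymptotics for the Information Velocity of Cascaded Gaussian Channels with Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stream of rate $R$ is relayed along a line of Gaussian channels with local feedback, each with signal-to-noise ratio $P$ and capacity $C$. Its information velocity is known to satisfy $V(R)\ge e^{2(C-R)}-1$. We improve this bound at every rate and determine the behavior of $V(R)$ at both ends of the rate range. Near capacity, $V(R)\sim 2C/\log\frac1{C-R}$: linear relaying attains this velocity, and a new converse shows that no scheme does better. Far below capacity, nonlinear relaying is exponentially faster. There, $V(R)$ equals $\exp\{P/(8\sigma_R^2)\}$ up to a factor polynomial in $P$ and $1/R$, where $\sigma_R^2$ is the variance of the discrete Gaussian distribution of entropy $R$. In particular, the velocity of a single packet, previously known to be at least $P$, is infinite.

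## I. Introduction

When data crosses many relays, the delay added by each relay matters as much as the rate. Long block codes achieve capacity, but make every relay wait for a whole block. The *information velocity* (IV), a term due to Polyanskiy (see [2]), is the largest number of hops per time step at which reliable communication remains possible.

Rajagopalan and Schulman [3] proved that the IV of binary symmetric channels is positive. Ling and Scarlett [4] gave a simpler protocol and found the low-noise and high-noise scaling laws. Erasure links were treated by Domanovitz, Philosof and Khina [5], by Inovan [6], and by Chen and Wang [7].

For Gaussian channels with feedback, Domanovitz, Khina, Philosof and Kochman [1] extended the Schalkwijk–Kailath scheme [8] to a line of relays; Inovan [6] studied a closely related scheme. The main theorem of [1] states that
$$V(R)\ge e^{2(C-R)}-1,\qquad 0<R<C, \tag{1}$$
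where $C=\frac12\log(1+P)$. For a single packet, [1] proves $V\ge P$. Its authors believed (1) to be tight for their scheme, and asked whether nonlinear schemes can improve on it. The recent account in [7] still lists optimality as unproved.

In this work, we first show that the scheme of [1] is faster than (1) at every rate:
$$V(R)\ge \frac{2R}{\log\dfrac{P/(1+P)}{1-e^{-2(C-R)}}}>e^{2(C-R)}-1. \tag{2}$$
We then prove that no scheme improves on (2) to first order near capacity. With $\varepsilon=C-R\downarrow0$,
$$\frac1{V(R)}=\frac1{2C}\log\frac1\varepsilon+O\Big(\log\log\frac1\varepsilon\Big). \tag{3}$$
The delay per hop is thus logarithmic in $1/\varepsilon$, whereas (1) only bounds it by about $1/(2\varepsilon)$. Finally, we show that
$$\log V(R)=\frac{P}{8\sigma_R^2}+O\Big(\log\big(2+P+\tfrac1R\big)\Big) \tag{4}$$
whenever the first term dominates the second. This covers low rates at any fixed $P$, and high $P$ at any fixed fraction of capacity.

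Our converses follow [3], [4], [6] in tracking the information held by each node. Inovan [6] combined this approach with the $F_I$-curves of Calmon, Polyanskiy and Wu [9], and the converse in (4) rests on an inequality of the type studied in [9]. The converse in (3) instead examines two consecutive channels, using the variance-decay argument of stochastic localization [11]–[13]. The scheme behind (4) combines Maxwell–Boltzmann shaping [15] with the relay hierarchy of [4] and iterated coding in the manner of Elias [14].

Section II defines the problem and Section III outlines the arguments. Sections IV, V and VI establish (2), (3) and (4), respectively, and Section VII concludes. The longer proofs are in the appendices.

### Notation

Logarithms are natural. We write $\bar P=P/(1+P)$, and $Y^t=Y(0:t-1)$ for the first $t$ terms of a sequence. Divergence and total variation are denoted by $\mathbb D$ and $\mathrm{TV}$. For a Hilbert-space-valued $F$, we set $\mathrm{mmse}(F|U)=\mathbb E\|F-\mathbb E[F|U]\|^2$. We use the standard inequalities
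$$\mathrm{TV}(p,q)^2\le\|\sqrt p-\sqrt q\|^2\le\mathbb D(p\|q). \tag{5}$$

## II. Problem Statement

We use the model and definitions of [1].

### A. Communication Model

*Source.* At each time $\tau T$, $\tau=0,1,\dots$, node $0$ receives a packet of $\ell$ bits. The bits $B(0),B(1),\dots$ are independent and uniform. The rate is $R=(\ell/T)\log2$.

*Channels.* Channel $r\ge0$ connects node $r$ to node $r+1$ through
$$Y_r(t)=X_r(t)+Z_r(t),\qquad \mathbb E[X_r^2(t)]\le P\quad\text{for all } r,t\ge0 .$$
The noise samples are i.i.d. standard Gaussian and independent of the bits.

*Nodes.* The input $X_0(t)$ is a function of the packets received so far and of the feedback $Y_0^t$. For $r\ge1$, the input $X_r(t)$ and the estimates of node $r$ at time $t$ are functions of $Y_{r-1}^{t+1}$ and $Y_r^t$. A *scheme* specifies these maps for all $r$ and $t$.

### B. Performance Measures

Let $P_e(r,\Delta)$ be the supremum, over all bits, of the probability that node $r$ misestimates the bit $\Delta$ steps after its generation. A velocity $v$ is *achievable* if some scheme has $P_e(r,\lfloor r/v\rfloor)\to0$ as $r\to\infty$. The streaming IV $V(R)$ is the supremum of the achievable velocities, or $0$ if there are none. The single-packet IV $V$ is defined in the same way when only the first packet is generated.

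*Remark 1 (delayed hops).* Suppose that a relay may use a measurement only in the next time step. Shifting the clock of node $r$ by $r$ steps shows that the IV in this model is at least $V(R)/(1+V(R))$. It is at most $V(R)$, and by causality at most $1$.

## III. Detailed Work Overview

Let $W$ collect the bits generated within a finite horizon, and set $I_r(t)=I(W;Y_r^t)$. The sequence $Y_r^t$ is a function of $Y_{r-1}^t$ and of the noise $Z_r$, which is independent of $(W,Y_{r-1})$. Hence
$$Q_r(t)\triangleq I_{r-1}(t)-I_r(t)=I(W;Y_{r-1}^t\,|\,Y_r^t)\ge0 .$$
We call $Q_r(t)$ the *backlog* of node $r$: it is the information that the node has received but not yet delivered. As in Little's law, velocity $v$ at rate $R$ forces an average backlog of at most $R/v$ at some node. Both converses bound this backlog from below.

Near capacity, the outgoing channel has almost no room for upstream noise. Its outputs must therefore depend only on features of $W$ that the relay knows with mean-squared error (MSE) of about $\varepsilon$. The incoming channel is also near capacity, and we show that it can then reduce an MSE by a factor of only about $1+P$ per step. The relay must thus wait about $\log(1/\varepsilon)/\log(1+P)$ steps.

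Far below capacity, the data fit on a lattice of large spacing $d$. A relay that rounds and forwards adds no delay and errs with probability about $e^{-d^2/8}$, so only one relay in about $e^{d^2/8}$ needs to decode. Conversely, a backlog much smaller than $e^{-d^2/8}$ forces the input into clusters that are too far apart to carry rate $R$.

## IV. Linear Relaying

Define $\eta=e^{-2(C-R)}=(1-\bar P)e^{2R}$ and $\kappa=\bar P/(1-\eta)$. For $0<R<C$ we have $\kappa>1$.

**Scheme 1** (from [1]). Let $S=\sqrt3\sum_{i\ge0}(-1)^{B(i)}2^{-(i+1)}$, which is uniform on $[-\sqrt3,\sqrt3]$.

1. $\hat S_0(t)$ is the partial sum over the bits generated by time $t$.
2. For $r\ge1$, $\hat S_r(t)$ is the linear minimum-MSE estimate of $S$ from $Y_{r-1}^{t+1}$, with $\hat S_r(-1)=0$.
3. Node $r$ transmits $\hat S_r(t)-\hat S_{r+1}(t-1)$, scaled to power $P$ unless it vanishes identically.

**Lemma 1.** *For $0<R<C$, the MSE $M_r(t)=\mathbb E[(S-\hat S_r(t))^2]$ satisfies $M_r(t)\le\kappa^re^{-2R(t+1)}$.*

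The proof appears in Appendix A.

**Theorem 1.** *For $0<R<C$,*
$$V(R)\ge \frac{2R}{\log\kappa}>e^{2(C-R)}-1 .$$

*Proof.* The first $j$ bits identify which of $2^j$ equal subintervals contains $S$. Node $r$ chooses the subinterval nearest to $\hat S_r(t)$. For any $a>0$, an error requires either $|S-\hat S_r(t)|\ge a$ or that $S$ lie within $a$ of an endpoint of its subinterval. The error probability is therefore at most $M_r(t)/a^2+2^ja$. For $a^3=2^{-j}M_r(t)$, this equals $2(4^jM_r(t))^{1/3}$.

Take $j=\ell(\tau+1)$ and $t=\tau T+\Delta$. Lemma 1 gives, uniformly in $\tau$,
$$P_e(r,\Delta)\le2\exp\Big\{\tfrac13\big[r\log\kappa-2R(\Delta+1-T)\big]\Big\}.$$
Hence every $v<2R/\log\kappa$ is achievable.

The binary divergence between $1-\eta$ and $\bar P$ equals $2R\eta-(1-\eta)\log\kappa$, and it is positive. Thus $2R/\log\kappa>(1-\eta)/\eta=e^{2(C-R)}-1$. ∎

For $P=10$ and $R=0.99\,C$, the bound rises from $0.024$ to $0.65$. Like (1), Theorem 1 holds for any white noise of unit variance.

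## V. Streaming Near Capacity

### A. Backlog and Velocity

The next two lemmas serve both converses. They are proved in Appendix B.

**Lemma 2.** *Let $v$ be achievable at rate $R>0$, and let $\alpha>0$. There are arbitrarily large horizons $n$, each with a node $r\ge1$, such that*
$$I_r(n)\ge(R-\alpha)n,\qquad \frac1n\sum_{t=1}^nQ_r(t)\le\frac Rv+\alpha .$$

**Lemma 3.** *Let $W$ be finite. Let $Y\in\mathbb R^m$ satisfy $\mathbb E Y_i^2\le1+P$ for all $i$, and have a conditional density $p(y|W,U)\le1$. If $\mathbb E\,\mathrm{TV}(P_{Y|W,U},P_{Y|U})\le x$ for some $x\in(0,\frac12]$, then*
$$I(W;Y|U)\le m\,\psi(x),\qquad \psi(x)\triangleq2x\log\frac{8(2+P)}x .$$

### B. The Logarithmic Delay

Some inputs come within $\varepsilon$ of capacity with entropy only $O(\log\log\frac1\varepsilon)$ [10]. A bound on the backlog from one channel use therefore cannot give (3). We also use the following constraint on the *incoming* channel.

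**Lemma 4.** *Let $F$ take values in the unit ball of a separable Hilbert space, and let $\mathbb EX^2\le P$. Let $Y=X+Z$, with $Z$ standard Gaussian and independent of $(F,X,U)$. Set $\delta=C-I(X;Y|U)$. For every $\zeta\in(0,1)$,*
$$\sqrt{\mathrm{mmse}(F|U)}\le\sqrt{1+P}\,\Big[\sqrt{\mathrm{mmse}(F|U,Y)}+\sqrt{\zeta P}+\sqrt{\delta\log(1/\zeta)}\Big].$$

For an exactly Gaussian input, the factor $1+P$ is the classical maximal-correlation bound. Lemma 4 extends that bound to every input that nearly achieves capacity, including discrete ones.

**Theorem 2.** *Fix $P>0$, and let $L=\log\frac1{C-R}$. For all $R<C$ sufficiently close to $C$,*
$$\frac{L-6\log L}{2C}-2\le\frac1{V(R)}\le\frac L{2C}+O(1).$$
*In particular, $V(R)\sim2C/L$ as $R\uparrow C$. Moreover, $V(R)=0$ for $R\ge C$.*

Lemma 4 and Theorem 2 are proved in Appendix C. By Remark 1, $V(R)\sim2C/L$ also holds for delayed hops.

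## VI. Streaming Far Below Capacity

For $\lambda>0$, let $\vartheta(\lambda)=\sum_{k\in\mathbb Z}e^{-\lambda k^2}$. The discrete Gaussian $G_\lambda$ takes the value $k\in\mathbb Z$ with probability $e^{-\lambda k^2}/\vartheta(\lambda)$. Its variance $s(\lambda)$ and its entropy $H(\lambda)=\lambda s(\lambda)+\log\vartheta(\lambda)$ decrease continuously from $\infty$ to $0$.

Let $\sigma_R^2$ be the variance at which the entropy equals $R$. Throughout this section, $0<R<C$ and
$$d^2=P/\sigma_R^2,\qquad\Gamma=2+P+1/R,\qquad\rho=\min\{R,1\}.$$

**Lemma 5.** *For every $\lambda>0$:*

1. *If the reals $x_k$ are pairwise at least $1$ apart, then $\sum_ke^{-\lambda x_k^2}\le\vartheta(\lambda)$.*
2. *$\mathrm{Var}(\lambda G_\lambda^2)\le4$.*
3. *$\lambda s(\lambda)\ge\frac13\min\{H(\lambda),1\}$.*
4. *$R\le\lambda\sigma_R^2+\log\vartheta(\lambda)$, and $\sigma_R^2\ge R^2/8$.*

*Moreover, $\sigma_R^2\sim R/\log(1/R)$ as $R\to0$, and $\sigma_R^2\sim e^{2R}/(2\pi e)$ as $R\to\infty$.*

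The proof appears in Appendix D. Part 4 gives $d^2\le8\Gamma^3$. Also, $R\le\Gamma$, $1/\rho\le\Gamma$ and $\Gamma\ge2$. Any fixed polynomial in $P$, $R$, $d$ and $1/\rho$ is therefore at most $\Gamma^{O(1)}$.

### A. Lattice Relaying

Set $\gamma=1/(2+d^2)$, $d_0^2=d^2/(1+4\gamma)$, and
$$n=\Big\lceil\frac{288}{(\gamma\rho)^2}\Big\rceil,\qquad K=\Big\lceil\frac{12R}{\gamma\rho}\Big\rceil+1,\qquad N=\Big\lfloor\frac{e^{d_0^2/8}}{256\,n\,(12K)^4}\Big\rfloor .$$
Let $\mathcal B=\{x\in\mathbb Z^n:\|x\|^2\le(1+3\gamma)n\sigma_R^2\}$. Let $q$ be the largest integer for which $\mathcal B$ has at least $2^q$ orbits under cyclic shifts. Assign a distinct orbit to each $q$-bit string.

The stream is divided into *slots* $j=1,2,\dots$. Each slot holds $q$ bits and occupies a block of $n$ uses of each channel. Slot $j$ has *class* $k\ge1$ if $j$ is an odd multiple of $K2^{k-1}$. Otherwise it is a data slot, of class $\infty$.

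Define $b_k=6K2^k$ and
$$L_0=1,\quad L_k=b_kL_{k-1},\qquad N_0=N,\quad N_k=2b_kN_{k-1}.$$
The $i$-th *$k$-frame* consists of the slots in $((i-1)L_k,\,iL_k]$. For $k\ge1$, each sixth of a $k$-frame is a union of $(k-1)$-frames and contains exactly $L_{k-1}$ slots of class $k$.

**Scheme 2.** Node $0$ queues its bits and writes them into the data slots, padding with zeros. For every $k\ge0$, the network is tiled, starting at node $0$, by *$k$-pipes*. A $k$-pipe has $N_k$ hops and carries the slots of class greater than $k$.

*A $0$-pipe.*

1. The first node sends $d_0x$, where $x$ is a uniformly random cyclic shift of a word in the orbit of the slot's content. It draws the shift from the preceding noise sample of its outgoing channel, which it knows through feedback. It is silent until its first slot, and for at least one block.
2. Each intermediate node rounds its measurement to the nearest point of $\{d_0i:i\in\mathbb Z,\ i^2\le(1+3\gamma)n\sigma_R^2\}$ and forwards it at once.
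3. The last node rounds in the same way and identifies the orbit, deciding arbitrarily if there is none.

*A $k$-pipe, $k\ge1$.*

1. The first node takes the $b_k$ subframes of $k$-frame $i$, reading slots of class at most $k$ as zeros. It treats them as elements of $\mathrm{GF}(2^{qL_{k-1}})$ and computes the six parity symbols of a systematic Reed–Solomon code of distance $7$. It writes these into the class-$k$ slots of $k$-frame $i+1$, one symbol per sixth. The class-$k$ slots of the first $k$-frame hold zeros.
2. The stream passes through $2b_k$ consecutive $(k-1)$-pipes.
3. The last node delays the stream by $2L_k$ blocks, and decodes frame $i$ using the parities in frame $i+1$.

Each parity depends only on earlier slots, so node $0$ can run the encoders of all levels causally. Spreading the parities over the next frame ensures that no level holds up the data at the source.

**Lemma 6.** *If $N\ge1$, Scheme 2 is well defined and achieves every velocity $v<N/(3n)$. Its power and error guarantees hold for every data sequence.*

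The proof appears in Appendix D.

### B. The Velocity Exponent

The next lemma shows that the exponent $d^2/8$ cannot be improved. It is a diagonal bound in the sense of [9], and is proved in Appendix E.

**Lemma 7.** *There is an absolute constant $c_0$ with the following property. Let $W$ be finite, $\mathbb EX^2\le P$, and $Y=X+Z$, with $Z$ standard Gaussian and independent of $(W,X,U)$. If $I(W;Y|U)>R-\frac{\rho}{6(1+d)^2}$, then*
$$I(W;X|Y,U)\ge\Gamma^{-c_0}e^{-d^2/8}.$$

**Theorem 3.** *There is an absolute constant $c$ such that, for all $P>0$ and $0<R<C$,*
$$V(R)\le\Gamma^{c}e^{d^2/8}.$$
*If $e^{d^2/8}\ge\Gamma^c$, then also*
$$V(R)\ge\Gamma^{-c}e^{d^2/8}.$$

*Proof.* Both $n$ and $K$ are at most $\Gamma^{O(1)}$, and $d_0^2\ge d^2-4$. For large enough $c$, the lower bound thus follows from Lemma 6.

For the upper bound, let $v$ be achievable, and take $r$ and the horizon from Lemma 2. Let $t$ be uniform over the horizon, and set $U=(t,Y_r^t)$, $X=X_r(t)$ and $Y=Y_r(t)$. Then $I(W;Y|U)\ge R-\alpha$.

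Since $X$ is a function of $(Y_{r-1}^{t+1},Y_r^t)$, the quantity $I(W;X|Y,U)$ is at most the average of $Q_r(t+1)$. It is therefore at most $R/v+\alpha$. Applying Lemma 7 and letting $\alpha\to0$ gives $v\le R\,\Gamma^{c_0}e^{d^2/8}$. ∎

The asymptotics in Lemma 5 now give the following.

**Corollary 1.**

1. *For fixed $P$ and $R\to0$, $\ \log V(R)\sim\frac P{8R}\log\frac1R$.*
2. *For fixed $R$ and $P\to\infty$, $\ \log V(R)=\frac P{8\sigma_R^2}+O(\log P)$.*
3. *If $R\to\infty$ with $R/C$ bounded away from $1$, then $\log V(R)\sim\frac{\pi e}4e^{2(C-R)}$.*

In the last regime, the bound (1) has the order of the *logarithm* of the true velocity.

**Corollary 2.** *For every $P>0$ and every packet size, the single-packet IV is infinite. With delayed hops it equals $1$.*

*Proof.* Run Scheme 2 on the packet followed by zeros, at an arbitrarily small rate $R$. Then $N/(3n)\to\infty$ as $R\to0$. For delayed hops, apply the argument of Remark 1. ∎

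## VII. Conclusion and Extensions

Table I compares our results with those of [1].

**Table I.** Summary of results for instantaneous hops.

| Regime | Bound of [1] | This work |
|---|---|---|
| $0<R<C$ | $V(R)\ge e^{2(C-R)}-1$ | $2R/\log\kappa\le V(R)<\infty$ |
| $R\uparrow C$ | $V(R)\gtrsim2(C-R)$ | $V(R)\sim2C/\log\frac1{C-R}$ |
| $R\to0$ | $V(R)\gtrsim P$ | $\log V(R)\sim\frac P{8R}\log\frac1R$ |
| $P\to\infty$, fixed $R$ | $V(R)\gtrsim Pe^{-2R}$ | $\log V(R)\sim P/(8\sigma_R^2)$ |
| Single packet | $V\ge P$ | $V=\infty$ |

We have not determined $V(R)$ at intermediate rates, and we have not optimized the constant $c$. It also remains open whether the $\log\log$ term in (3) is needed.

Scheme 2 uses feedback only as a source of private randomness. Theorem 3 therefore also holds without feedback if the nodes may randomize. Whether the logarithmic delay of Theorem 2 survives noisy feedback is open.

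The low-rate results rely on the mean power constraint of [1], which permits rare large inputs. A peak constraint would call for a different analysis.

## Appendix A: Proof of Lemma 1

We first rederive the MSE recursion of [1]. Let $\mathcal H_0(t)$ be the span of the signs $(-1)^{B(i)}$ generated by time $t$. For $r\ge1$, let $\mathcal H_r(t)$ be the span of $Y_{r-1}^{t+1}$. Then $\hat S_r(t)$ is the projection of $S$ on $\mathcal H_r(t)$.

The error $\mathcal E_r(t)=S-\hat S_r(t)$ is orthogonal to $\mathcal H_r(t)$ and to the noise $Z_r$. By linearity of the scheme, it is therefore orthogonal to $\mathcal H_{r+1}(t-1)$. Hence
$$D=\hat S_r(t)-\hat S_{r+1}(t-1)=\mathcal E_{r+1}(t-1)-\mathcal E_r(t)$$
is orthogonal both to $\mathcal H_{r+1}(t-1)$ and to $\mathcal E_r(t)$. It follows that $\mathbb E[SD]=\mathbb ED^2=M_{r+1}(t-1)-M_r(t)$.

The new output $Y_r(t)$ is orthogonal to the earlier ones, so it reduces the MSE by $\bar P\,\mathbb ED^2$. That is,
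$$M_{r+1}(t)=\bar PM_r(t)+(1-\bar P)M_{r+1}(t-1).$$

At least $\ell(t+1)/T$ bits are available at time $t$, so $M_0(t)\le e^{-2R(t+1)}$. Also, $M_r(-1)=1\le\kappa^r$. The lemma follows by induction, because $\bar P+(1-\bar P)e^{2R}\kappa=\bar P+\eta\kappa=\kappa$. ∎

## Appendix B: Proofs for Section V-A

*Proof of Lemma 2.* For a large integer $N$, set $\Delta=\lfloor(N+1)/v\rfloor$. Let $\xi$ be the binary entropy, in bits, of $P_e(N+1,\Delta)$. Then $\xi\to0$ as $N\to\infty$.

Before time $t$, node $N+1$ has estimated at least $(t-\Delta)/T$ packets at delay $\Delta$. It does so from $(Y_N^t,Y_{N+1}^t)$, which carries information $I_N(t)$ about $W$. Fano's inequality, applied to each of the independent bits, gives
$$I_N(t)\ge(1-\xi)R(t-\Delta).$$
Since $I_0(t)\le R(t+T)$, for all $t\le n$ we obtain
$$\sum_{r=1}^NQ_r(t)=I_0(t)-I_N(t)\le R(T+\Delta+\xi n).$$

Take $n=kN$, where $k$ is a fixed integer with $R/(vk)<\alpha$. Some $r\le N$ has average backlog at most $R(T+\Delta+\xi kN)/N$, which tends to $R/v$. For this $r$,
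$$\frac{I_r(n)}n\ge\frac{I_N(n)}n\ge(1-\xi)R\Big(1-\frac\Delta{kN}\Big)\to R-\frac R{vk}.\qquad∎$$

*Proof of Lemma 3.* Write $p=p(\cdot|W,U)$ and $\nu=p(\cdot|U)$, and let $g(y)=\prod_i[\pi(1+y_i^2)]^{-1}$. Split $p=p_1+p_2$ with $p_1=\min\{p,\nu\}$. Then $\mathbb E\int p_2\le x$ and $p_2\le1$.

The variational bound on mutual information and the log-sum inequality give
$$I(W;Y|U)\le\mathbb E\int p\log\frac p{(1-x)\nu+xg}\le\log\frac1{1-x}+\mathbb E\int p_2\log\frac1{xg}.$$
By Jensen's inequality, $\mathbb E\int p_2\log(1+y_i^2)\le x\log(1+(1+P)/x)$. The total is at most
$$2x+x\log\frac1x+mx\log\frac{\pi(2+P)}x\le m\psi(x).\qquad∎$$

## Appendix C: Proofs for Section V-B

*Proof of Lemma 4.* Let $(Z_s)_{s\in[0,1]}$ be a Brownian motion that is independent of $(F,X,U)$ and has $Z_1=Z$. Let $\mathcal F_s$ be generated by $U$ and $(uX+Z_u)_{u\le s}$. The pair $(U,Y)$ is a sufficient statistic of $\mathcal F_1$ for $(F,X)$. Put $\Sigma_s=\mathrm{Var}(X|\mathcal F_s)$.

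We use two standard identities. The first is Duncan's theorem [16]:
$$I(X;Y|U)=\frac12\int_0^1\mathbb E\Sigma_s\,ds. \tag{6}$$
The second follows from the filtering equation [17, Th. 8.1]; for $G=X$, see also [18]. For a square-integrable real function $G$ of $(F,X)$,
$$\mathrm{mmse}(G|\mathcal F_s)=\mathrm{mmse}(G|U)-\int_0^s\mathbb E\big[\mathrm{Cov}^2(G,X|\mathcal F_u)\big]du. \tag{7}$$

*Step 1: the posterior variance is nearly deterministic.* Let $g(s)=P/(1+Ps)$, and define
$$\mu(s)=\mathbb E[\Sigma_s-g(s)],\qquad J(s)=\mathbb E[(\Sigma_s-g(s))^2].$$
Since $g'=-g^2$, identity (7) with $G=X$ gives $\mu'=-2g\mu-J$. Equivalently, $[(1+Ps)^2\mu]'=-(1+Ps)^2J$. Since $\mu(0)\le0$,
$$-\mu(s)\ge(1+Ps)^{-2}\int_0^s(1+Pu)^2J(u)\,du .$$
By (6), $\delta=-\frac12\int_0^1\mu$. Moreover, $\int_u^1(1+Ps)^{-2}ds=\frac{1-u}{(1+Pu)(1+P)}$. Exchanging the integrals yields
$$\int_0^1(1-u)(1+Pu)J(u)\,du\le2(1+P)\delta. \tag{8}$$

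*Step 2: the MSE of $F$ decays slowly.* Let $\Phi_s\in[0,1]$ be the conditional variance of $F$ given $\mathcal F_s$, and let $f(s)=\mathbb E\Phi_s$. Sum (7) over the coordinates of $F$. The Cauchy–Schwarz inequality and $\Phi_s^2\le\Phi_s$ give
$$-f'\le\mathbb E[\Phi_s\Sigma_s]\le gf+\sqrt{fJ}.$$
Thus $w(s)=(1+Ps)f(s)$ satisfies $w'\ge-\sqrt w\sqrt{(1+Ps)J}$.

Integrate the derivative of $\sqrt{w+\alpha}$ and let $\alpha\downarrow0$. By Cauchy–Schwarz and (8),
$$\sqrt{w(0)}-\sqrt{w(1-\zeta)}\le\frac12\int_0^{1-\zeta}\sqrt{(1+Ps)J(s)}\,ds\le\frac12\sqrt{2(1+P)\,\delta\log(1/\zeta)} .$$
Finally, $-f'\le\mathbb E\Sigma_s\le P$, so $w(1-\zeta)\le(1+P)(f(1)+\zeta P)$. Since $w(0)=\mathrm{mmse}(F|U)$ and $f(1)=\mathrm{mmse}(F|U,Y)$, the lemma follows. ∎

*Proof of Theorem 2.* The upper bound on $1/V(R)$ follows from Theorem 1, since $\log\kappa=L+O(1)$.

For the converse, let $\varepsilon$ be small, and set
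$$L=\log\frac1\varepsilon,\qquad m=\Big\lfloor\frac{L-6\log L}{2C}\Big\rfloor .$$
Suppose that $v$ is achievable at a rate $R\ge C-\varepsilon$. Since $I_r(n)\le nC$ always holds, Lemma 2 forces $R\le C$. All asymptotic terms below depend only on $\varepsilon$ and $P$.

Take $r$ and $n$ from Lemma 2, with $\alpha\le\varepsilon/4$ and $n/(n-m+1)\le1+\alpha$. For $k\in\{r-1,r\}$, define
$$\delta_k(t)=C-I(W;Y_k(t)|Y_k^t)\ge0 .$$
These sum over $t<n$ to $nC-I_k(n)\le\frac54\varepsilon n$. Write $\langle\cdot\rangle$ for the average over $t\in\{0,\dots,n-m\}$. Then
$$\langle\delta_k(t+j)\rangle\le2\varepsilon,\qquad0\le j<m. \tag{9}$$

Fix $t$. Let $\mathbf Y=Y_r(t:t+m-1)$, and let $U_j=(Y_{r-1}^{t+j},Y_r^t)$ for $0\le j\le m$. Define two random unit vectors in $L^2(\mathbb R^m)$:
$$F=\sqrt{p_{\mathbf Y}(\cdot\,|W,U_0)},\qquad G=\sqrt{p_{\mathbf Y}(\cdot\,|U_m)} .$$
Set $f_j=\mathrm{mmse}(F|U_j)$.

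*Step 1: the relay nearly knows $F$ at the end of the block.* Given $(W,U_m)$, the block $\mathbf Y$ is generated from $U_m$ and $m$ fresh noise samples. Its conditional density is thus $G^2$, a product of $m$ shifted standard Gaussian densities. This density is at most $1$ and has differential entropy $m\,h(Z)$.

Since $G$ is a function of $U_m$, (5) gives
$$f_m\le\mathbb E\|F-G\|^2\le\mathbb E\,\mathbb D(G^2\|F^2)=h(\mathbf Y|W,U_0)-m\,h(Z).$$
Now $h(\mathbf Y|W,U_0)\le h(\mathbf Y|W,Y_r^t)$, and $h(\mathbf Y|Y_r^t)\le m(C+h(Z))$. Hence
$$f_m\le mC-I(W;\mathbf Y|Y_r^t)=\sum_{j<m}\delta_r(t+j). \tag{10}$$

*Step 2: it nearly knew $F$ at the start of the block.* Apply Lemma 4 with $U=U_j$, $X=X_{r-1}(t+j)$, $Y=Y_{r-1}(t+j)$ and $\zeta=\varepsilon$. The noise $Z_{r-1}(t+j)$ is independent of $(F,X,U_j)$, as required.

The sequence $Y_r^t$ is a function of $Y_{r-1}^t$ and of noise independent of $Y_{r-1}$. Therefore
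$$I(X;Y|U_j)=h(Y|Y_{r-1}^{t+j})-h(Z)\ge C-\delta_{r-1}(t+j).$$
It follows that
$$\sqrt{f_j}\le\sqrt{1+P}\,\Big[\sqrt{f_{j+1}}+\sqrt{\varepsilon P}+\sqrt{L\,\delta_{r-1}(t+j)}\Big].$$

Iterate over $j$ and average over $t$, using (9), (10) and the concavity of the square root. Since $(1+P)^{m/2}\le\varepsilon^{-1/2}L^{-3}$,
$$\langle\sqrt{f_0}\rangle\le(1+P)^{m/2}\Big[\sqrt{2m\varepsilon}+m\sqrt{\varepsilon P}+m\sqrt{2\varepsilon L}\Big]=O(L^{-3/2}).$$

*Step 3: the backlog is large.* Let $F'$ be a conditionally independent copy of $F$ given $U_0$. By convexity and (5),
$$\mathbb E\,\mathrm{TV}(P_{\mathbf Y|W,U_0},P_{\mathbf Y|U_0})\le\mathbb E\|F-F'\|\le\sqrt{2f_0}.$$
Apply Lemma 3 with $U=(t,U_0)$ and $t$ uniform. This gives
$$\langle I(W;\mathbf Y|U_0)\rangle\le m\,\psi\big(O(L^{-3/2})\big)=o(1).$$

Since $I(W;U_0)=I_{r-1}(t)$, we have $I_r(t+m)\le I_{r-1}(t)+I(W;\mathbf Y|U_0)$. Hence
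$$Q_r(t+m)\ge mC-\sum_{j<m}\delta_{r-1}(t+j)-I(W;\mathbf Y|U_0).$$
Averaging over $t$ and using Lemma 2,
$$(1+\alpha)\Big(\frac Rv+\alpha\Big)\ge m(C-2\varepsilon)-o(1)=mC-o(1).$$
Let $\alpha\to0$. Since $R\le C$, we obtain $1/v\ge m-o(1)$, which is the claimed bound. For $R=C$, the argument applies with every small $\varepsilon$, so no $v>0$ is achievable. ∎

## Appendix D: Proofs of Lemmas 5 and 6

*Proof of Lemma 5.* Poisson summation gives
$$\sum_ke^{-\lambda(k+a)^2}=\sqrt{\pi/\lambda}\,\sum_je^{-\pi^2j^2/\lambda}\cos(2\pi ja). \tag{11}$$

1. Let $a$ be the minimum of $1$ and all nonnegative $x_k$. In order of magnitude, the nonnegative points are at least $a,a+1,\dots$, and the negative points are at most $a-1,a-2,\dots$. The sum is thus bounded by the left side of (11), which is largest at $a=0$.

2. By (11), $\sqrt\lambda\,\vartheta(\lambda)$ is increasing, so $\vartheta(\lambda/2)\le\sqrt2\,\vartheta(\lambda)$. Since $x^2\le16e^{-2}e^{x/2}$ for $x\ge0$, we get $\mathbb E(\lambda G_\lambda^2)^2\le16\sqrt2\,e^{-2}<4$.

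3. For $\lambda\ge1$, we have $\vartheta\le2$. Then $\log\vartheta\le\vartheta-1\le\vartheta s\le2\lambda s$, so $H\le3\lambda s$. For $\lambda<1$, differentiating the logarithm of (11) at $a=0$ gives $\lambda s(\lambda)=\frac12-\lambda^*s(\lambda^*)$, where $\lambda^*=\pi^2/\lambda$. The subtracted term is at most $2\sum_{k\ge1}\pi^2k^2e^{-\pi^2k^2}<\frac16$.

4. The first claim is Gibbs' inequality. Also, $\log\vartheta(\lambda)\le2/(e^\lambda-1)\le2/\lambda$. Minimizing $\lambda\sigma_R^2+2/\lambda$ over $\lambda$ gives $R\le\sqrt{8\sigma_R^2}$.

As $\lambda\to\infty$, $s\sim2e^{-\lambda}$ and $H\sim\lambda s$. As $\lambda\to0$, (11) gives $\lambda s\to\frac12$ and $H=\frac12\log(\pi e/\lambda)+o(1)$. These yield the two asymptotic formulas. ∎

*Proof of Lemma 6.*

*Rate.* Choose $\lambda$ with $s(\lambda)=(1+2\gamma)\sigma_R^2$. Then $H(\lambda)\ge R$, and part 3 of Lemma 5 gives $\lambda\sigma_R^2\ge\rho/6$.

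By part 2 and Chebyshev's inequality, a vector $x$ of $n$ independent copies of $G_\lambda$ satisfies
$$(1+\gamma)\sigma_R^2\le\|x\|^2/n\le(1+3\gamma)\sigma_R^2$$
with probability at least $1-144/(n\gamma^2\rho^2)\ge\frac12$. By part 4, each such $x$ has probability at most $e^{-n(R+\gamma\rho/6)}$. Hence $|\mathcal B|\ge\frac12e^{n(R+\gamma\rho/6)}$.

Since $n\gamma\rho/12\ge\sqrt{2n}\ge\log(4n)$,
$$2^q\ge\frac{|\mathcal B|}{2n}\ge e^{n(R+\gamma\rho/12)} .$$
The data slots therefore carry at least $(1-1/K)(R+\gamma\rho/12)\ge R$ nats per step. Each bit thus waits a bounded time at node $0$, under a deterministic schedule.

*Existence of the codes.* With $y=1/(\gamma\rho)\ge2$,
$$2^q\ge e^{R+24y}\ge288(1+R)y^2\ge12K+6 .$$
Since $L_{k-1}\ge k$, it follows that $2^{qL_{k-1}}\ge b_k+6$. The Reed–Solomon codes therefore exist.

*Power.* We have $\Pr(|Z|\ge d_0/2)\le e^{-d_0^2/8}$. Set $\theta_0=nNe^{-d_0^2/8}$. By the choice of $N$, and since $K\ge12/\gamma$,
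$$\theta_0\le\frac1{256\,b_1^4}\le\frac\gamma3 .$$

The cyclic shift is independent of the slot's content. Every symbol sent by the first node of a $0$-pipe thus has mean power at most $P_1=P(1+3\gamma)/(1+4\gamma)$.

An intermediate node sends the same symbol except with probability at most $\theta_0/n$, and its squared input never exceeds $nP_1$. Its mean power is at most $P_1(1+\theta_0)\le P$.

*Errors.* Say that a $0$-pipe *fails* in a slot if one of the $nN$ noise samples affecting that slot has magnitude at least $d_0/2$.

For $k\ge1$, call a $(k-1)$-frame *bad* if one of the $2b_k$ constituent pipes fails in it. Say that the $k$-pipe *fails* in $k$-frame $i$ if $k$-frames $i$ and $i+1$ together contain two bad subframes whose indices differ by at least $3$.

Two facts follow by induction on $k$.

- If the pipe does not fail in frame $i$, it reproduces the slots of class greater than $k$ in that frame, whatever its input. Indeed, at most three subframes are then bad, and each affects at most one symbol of the $i$-th codeword.
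- Failure in frame $i$ depends only on the pipe's noise in the slots of $k$-frames $i$, $i+1$ and $i+2$.

By the second fact, subframes whose indices differ by at least $3$ are bad independently. The supremum $\theta_k$ of the failure probabilities at level $k\ge1$ thus satisfies
$$\theta_k\le\binom{2b_k}2(2b_k\theta_{k-1})^2\le8b_k^4\theta_{k-1}^2 .$$
Put $\phi_k=128\,b_{k+1}^4\theta_k$. Then $\phi_k\le\phi_{k-1}^2$ and $\phi_0\le\frac12$, so $\phi_k\le2^{-2^k}$.

Consider a node $r$ with $N_k\le r<N_{k+1}$. The first $r$ hops form at most $2b_{k+1}$ $k$-pipes, of which the last may be truncated. Node $r$ runs, for its own estimates, the decoders of the truncated pipes. There is at most one such pipe at each level $0,\dots,k$.

Truncation only removes hops, so the same failure bounds apply. Every data slot is thus wrong at node $r$ with probability at most $2b_{k+1}\theta_k\le2^{-2^k}$, which vanishes as $r\to\infty$.

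*Delay.* A $k$-pipe delays the stream by $D_k$ blocks, where $D_0=1$ and $D_k=2b_kD_{k-1}+2L_k$. Since $N_k=2^kL_kN$,
$$\frac{D_k}{N_k}=\frac1N\Big(1+2\sum_{j=1}^k2^{-j}\Big)\le\frac3N .$$
The complete pipes before node $r$ therefore contribute at most $3r/N$ blocks. The decoders of the truncated pipes add at most $1+4L_k\le1+4r/(2^kN)=o(r)$ blocks. The total delay is at most $(3n/N+o(1))\,r$ time steps. ∎

## Appendix E: Proof of Lemma 7

Set
$$w=\frac1{1+d},\qquad D=d+w,\qquad\beta=\frac{(\rho w^2/96)^2}{2+P},\qquad\mu=\Big(\frac\beta{P+4/w}\Big)^2 .$$
Each of $w$, $\beta$ and $\mu$ is at least $\Gamma^{-O(1)}$. Let $\chi=I(W;X|Y,U)$. It suffices to show that
$$\chi\le\tfrac14\beta^2\mu^3w\,e^{-d^2/8-4} \tag{12}$$
implies $I(W;Y|U)\le R-\rho w^2/6$.

*Step 1: clusters.* Partition $\mathbb R$ into cells of width $w$. Given $U=u$, call a cell *heavy* if it contains $X$ with conditional probability at least $\mu$. Link two heavy cells if the gap between them is less than $D$, and regard each heavy cell as linked to itself. The connected components are the *clusters*.

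Let $\Lambda$ be the cluster containing $X$, with $\Lambda=*$ if the cell of $X$ is not heavy. At most $4\mu^{-1/4}/w$ cells meet $[-\mu^{-1/4},\mu^{-1/4}]$. By Markov's inequality outside this interval,
$$\Pr(\Lambda=*)\le4\mu^{3/4}/w+P\sqrt\mu\le\beta .$$

*Step 2: the cluster label has entropy below $R$.* Let $x_k$ be the point nearest the origin in the closure of cluster $k$. These points are at least $D$ apart. Choose $\lambda$ with $H(\lambda)=R$.

Assign weight $\beta$ to $*$, and weight $(1-\beta)e^{-\lambda x_k^2/D^2}/\vartheta(\lambda)$ to cluster $k$. By part 1 of Lemma 5, the weights sum to at most $1$. Since $|x_\Lambda|\le|X|$ whenever $\Lambda\ne*$, Gibbs' inequality gives
$$H(\Lambda|U)\le\log\vartheta(\lambda)+\frac{\lambda P}{D^2}+2\beta+\beta\log\frac1\beta\le R-\lambda\sigma_R^2\Big(1-\frac{d^2}{D^2}\Big)+\psi(2\beta).$$
Now $1-d^2/D^2\ge w/D\ge w^2$, and $\lambda\sigma_R^2\ge\rho/3$ by part 3. Hence
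$$H(\Lambda|U)\le R-\rho w^2/3+\psi(2\beta). \tag{13}$$

*Step 3: little information lies within a cluster.* Given $U=u$, define the unit vectors $f(x)=\sqrt{P_{W|U=u,X=x}}$ and $g(y)=\sqrt{P_{W|U=u,Y=y}}$. Let
$$\chi(u)=\mathbb E\big[\|f(X)-g(Y)\|^2\,\big|\,U=u\big].$$
By (5), $\mathbb E\chi(U)\le\chi$. Put $\xi(u)=\chi(u)\,e^{d^2/8+4}/(w\mu)$.

Take linked cells $J$ and $J'$. Let $E$ be the interval of length $w$ centered at the midpoint of their convex hull, and let $\bar g$ be the average of $g$ over $E$.

For $x\in J\cup J'$ and $y\in E$, we have $|y-x|\le d/2+2w$. The noise density at $y-x$ is then at least $e^{-d^2/8-4}$. Restricting the expectation defining $\chi(u)$ to $X\in J$ and $Y\in E$, Jensen's inequality gives
$$\mathbb E\big[\|f(X)-\bar g\|^2\,\big|\,X\in J,\,U=u\big]\le\xi(u).$$
The same bound holds for $J'$.

Thus $f(X)$ has conditional variance at most $\xi(u)$ on each heavy cell, and its conditional means on linked cells differ by at most $2\sqrt{\xi(u)}$. A cluster has at most $1/\mu$ cells. Two conditionally independent draws $X,X'$ from one cluster therefore satisfy
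$$\mathbb E\|f(X)-f(X')\|\le2\sqrt{\xi(u)}/\mu .$$
By convexity, (5) and (12),
$$\mathbb E\,\mathrm{TV}(P_{W|U,X},P_{W|U,\Lambda})\le\beta+\frac2\mu\sqrt{\mathbb E\xi(U)}\le2\beta .$$

The left side is the average total variation between the joint law of $(W,X)$ and the product of its marginals, both given $(U,\Lambda)$. By data processing, the same bound holds for $(W,Y)$. Lemma 3 then gives $I(W;Y|U,\Lambda)\le\psi(2\beta)$.

Finally, $\log x\le\sqrt x$ gives $\psi(2\beta)\le8\sqrt{(2+P)\beta}=\rho w^2/12$. Together with (13),
$$I(W;Y|U)\le H(\Lambda|U)+I(W;Y|U,\Lambda)\le R-\rho w^2/6 .\qquad∎$$
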